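\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}

\renewcommand{\Re}{{\rm Re\,}}
\renewcommand{\Im}{{\rm Im\,}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bQ}{\boldsymbol{Q}}
\newcommand{\e}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title{Ivi\'c's conjecture on the mean square of the error term in the asymmetric divisor problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\footnote[0]{2020 Mathematics Subject Classification: 11N37, 11M06}
\footnote[0]{Key words and phrases: Asymmetric divisor problem, Mean square, Moments of the zeta function, Large values of Dirichlet polynomials}

\begin{abstract}
Let $\Delta(\ba;x)$ be the error term in the divisor problem attached to $\zeta(a_1s)\cdots\zeta(a_ks)$. Ivi\'c conjectured an asymptotic formula for its mean square. We prove the conjecture, with a power saving, for all $\ba$ when $k=3$ and for an explicit range of $\ba$ when $k=4$. For every $k$ we show that, a degenerate family of $\ba$ being set aside, it is equivalent to the Lindel\"of-on-average bound for the $(2k-2)$-th moment of $\zeta(s)$. We also sharpen the error terms of Cao, Tanigawa and Zhai for $k=2,3$, and replace Tong's exponent $14/9$ for $\ba=(1,1,1)$ by $37/24$.
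\end{abstract}

\section{Introduction and the statement of results}

Fix $k\ge2$ and a vector $\ba=(a_1,\ldots,a_k)$ of positive integers in non-decreasing order. Put
$$
\varphi(s)=\prod_{j=1}^k\zeta(a_js)=\sum_{n=1}^\infty\frac{d(\ba;n)}{n^s}.
$$
The asymmetric divisor problem concerns the function
$$
\Delta(x)=\Delta(\ba;x)={\sum_{n\le x}}'d(\ba;n)-H(\ba;x),
$$
where $H(\ba;x)$ is the sum of all residues of $\varphi(s)x^s/s$, and a term with $n=x$ has weight $1/2$.

The mean square of $\Delta(1,1;x)$ was evaluated by Cram\'er \cite{C}, and with an error $O(T\log^5T)$ by Tong \cite{Tong}. Tong also obtained
\begin{equation}\label{tong}
\int_1^T\Delta^2(1,1,1;x)dx=cT^{5/3}+O(T^{14/9+\e}),
\end{equation}
which is still the result recorded in the recent survey \cite{Z}. For $\ba=(1,1,1,1)$ Heath-Brown \cite{HB2} proved the upper bound $O(T^{7/4+\e})$.

For general $\ba$ write $A_j=a_1+\cdots+a_j$ and $A=A_k$, and define $g>0$ by
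\begin{equation}\label{g}
\sum_{j=1}^k\max(0,1-2a_jg)=1.
\end{equation}
Let $r$ be the number of $j$ with $2a_jg<1$, and $\ell$ the number of $j$ with $2a_jg=1$. Then $r\ge2$ and
$$
g=\frac{r-1}{2A_r}=\frac{r+\ell-1}{2A_{r+\ell}}=\max_j\frac{j-1}{2A_j}.
$$
This is the exponent $g_k$ of Ivi\'c \cite{I2}. He showed that the mean square of $\Delta$ over $[1,T]$ is $\Omega(T^{1+2g})$, and that it is $O(T^{1+2g+\e})$ provided that
\begin{equation}\label{moment}
\int_1^T|\zeta(\tfrac12+it)|^{2k-2}dt\ll T^{1+\e}.
\end{equation}
His conjecture \cite[(5.7)]{I2} is that for every $\ba$ there are $E>0$ and $D\ge0$ with
\begin{equation}\label{conj}
\int_1^T\Delta^2(\ba;x)dx\sim ET^{1+2g}\log^DT.
\end{equation}

Zhai and Cao \cite{ZC} settled the case $k=2$. The work closest to ours is that of Cao, Tanigawa and Zhai \cite{CTZ}, who considered the range $(k-2)a_k<A_{k-1}$, that is, $r=k$. Let $\sigma^*$ be the infimum of those $\sigma$ for which $\Psi(s)=\prod_j\zeta(a_js-a_j+1)$ satisfies $\int_1^T|\Psi(\sigma+it)|^2dt\ll T^{1+\e}$. Assuming that $\sigma^*<1-g$, they proved
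\begin{equation}\label{eta}
\int_1^T\Delta^2(\ba;x)dx=c(\ba)T^{1+2g}+O(T^{1+2g-\eta+\e})
\end{equation}
with
\begin{equation}\label{old}
\eta=\frac{2(1-\sigma^*)-2g}{A(3-2\sigma^*-1/a_k)-1}\le\frac1{A-1}\left(\frac1{a_k}-\frac{k-1}A\right).
\end{equation}
Equality holds here on the Lindel\"of hypothesis. They verified their assumption for $k=2$, and for $k=3$ with $a_3<a_1+a_2$.

Our first theorem removes the restriction $r=k$. Put
$$
v_j=|\tfrac12-a_jg|,\qquad\sigma_j=\tfrac12+v_j,\qquad
\psi(t)=\prod_{j\le r}\zeta(\sigma_j-ia_jt)\prod_{j>r}\zeta(\sigma_j+ia_jt),
$$
and let $\mathfrak S=\sum\prod_{j=1}^k(m_jn_j)^{-\sigma_j}$. This sum is over the positive integers $m_j,n_j$ such that
$$
\prod_{j\le r}(m_j/n_j)^{a_j}=\prod_{j>r}(m_j/n_j)^{a_j},
$$
with the further condition $(m_{r+1},n_{r+1})=1$ when $\ell=1$.

\begin{thm}
Let $\ell\le1$, and suppose that there is $p>2$ such that
\begin{equation}\label{H}
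\int_1^T|\psi(t)|^pdt\ll T^{1+\e}
\end{equation}
for every $\e>0$. Then, for some $\delta>0$,
\begin{equation}\label{main}
\int_1^T\Delta^2(\ba;x)dx=T^{1+2g}\mathcal P(\log T)+O(T^{1+2g-\delta}),
\end{equation}
where $\mathcal P$ is a polynomial of degree $\ell$ with leading coefficient
$$
c(\ba)=\frac{\mathfrak S}{2\pi^2(1+2g)A_rA_{r+\ell}^{\ell}}\prod_{j\le r}a_j^{1-2a_jg}>0.
$$
\end{thm}

The assumption of \cite{CTZ} implies \eqref{H}; see the end of Section 3. The next theorem identifies exactly what is needed in each dimension.

\begin{thm}
For each $k\ge2$ the following statements are equivalent.

{\rm(i)} The estimate \eqref{moment} holds for every $\e>0$.

{\rm(ii)} The formula \eqref{main} holds for every $\ba$ of dimension $k$ with $\ell\le1$.

{\rm(iii)} For infinitely many $b$, the vector $\ba=(1,b,\ldots,b)$ of dimension $k$ satisfies $\int_1^T\Delta^2(\ba;x)dx\ll T^{1+2g+\e}$ for every $\e>0$.
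\end{thm}

In particular, the truth of \eqref{conj} for all $k$ and all $\ba$ with $\ell\le1$ is equivalent to the Lindel\"of hypothesis. When $k=3$ we always have $\ell\le1$, and (i) is the classical fourth moment estimate. So we obtain

\begin{cor}
Ivi\'c's conjecture is true for $k=3$. More precisely, for all $a_1\le a_2\le a_3$ there is $\delta>0$ such that
$$
\int_1^T\Delta^2(\ba;x)dx=(1+O(T^{-\delta}))\times
\begin{cases}
c(\ba)T^{1+2/(a_1+a_2+a_3)}&\mbox{if $a_3<a_1+a_2$,}\\
T^{1+1/a_3}(c(\ba)\log T+c'(\ba))&\mbox{if $a_3=a_1+a_2$,}\\
c(\ba)T^{1+1/(a_1+a_2)}&\mbox{if $a_3>a_1+a_2$.}
\end{cases}
$$
\end{cor}

By Theorem 2, the whole case $k=4$ is at least as hard as the conjectured bound for the sixth moment. A part of it can be reached unconditionally.

\begin{thm}
Let $k=4$ and $\sum_{j=1}^4\min(v_j,1/5)\ge1/2$. Then \eqref{main} holds. In particular it holds if
$$
a_2+a_3+a_4\le4a_1\qquad\mbox{or}\qquad3(a_2+a_3)\le7a_1.
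$$
\end{thm}

Lastly we improve the error terms in the cases that were known before.

\begin{thm}
Let $k=2$, or let $k=3$ and $a_3<a_1+a_2$. If $a_1<a_k$, then \eqref{eta} holds with
\begin{equation}\label{new}
\eta=\frac1{A-1}\left(\frac2{a_{k-1}+a_k}-\frac{k-1}A\right).
\end{equation}
\end{thm}

For $k=2$ this multiplies the saving of \cite{CTZ} by $a_2/a_1$. For $k=3$ it exceeds even the conditional value in \eqref{old} if $a_2<a_3$, and makes that value unconditional if $a_2=a_3$. The case $a_1=a_k$ reduces to $a_1=\cdots=a_k=1$ by a change of variable, and there we can improve \eqref{tong}.

\begin{thm}
We have
$$
\int_1^T\Delta^2(1,1,1;x)dx=c(1,1,1)T^{5/3}+O(T^{37/24+\e}).
$$
\end{thm}

The idea of replacing $\Delta$ by a very short average is Tong's, and the use of Plancherel's theorem in this subject is classical \cite[Chapter 12]{T}. Theorems 1, 2 and 4 need only classical facts about $\zeta(s)$. Theorems 3 and 5 use the large value estimate of Guth and Maynard \cite{GM}, in a form stated by Chen, Gupta and Li \cite{CGL}. Theorem 3 also depends on the recent preprint of de Faveri and Pandey \cite{FP}.

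\section{A smoothed error term and some zeta sums}

Implied constants may depend on $\ba$, $\e$ and other fixed parameters. The letter $B$ denotes an arbitrarily large constant, and a quantity is called negligible if it is $O(X^{-B})$. We write $\|F\|_q=(T^{-1}\int_T^{2T}|F(t)|^qdt)^{1/q}$.

For $Y\ge1$ and any $\sigma_0<0$ put
\begin{equation}\label{DY}
\Delta_Y(x)=\frac1{2\pi i}\int_{(\sigma_0)}\varphi(s)x^se^{s^2/Y^2}\frac{ds}s.
\end{equation}

\begin{lem}\label{smooth}
We have $\Delta_Y(x)\ll Y^k$ for $x\ge1$. If $Y=X^2$, then
$$
\int_{X/2}^{4X}|\Delta(x)-\Delta_Y(x)|^2dx\ll X^\e.
$$
\end{lem}

\begin{proof}
For the first assertion take $\sigma_0=-k/(2A)$, so that $\varphi(s)\ll|s|^k$. Moving the line to $\Re s=2$ gives
$$
\Delta_Y(x)=\frac1{2\sqrt\pi}\int_{-\infty}^\infty\Delta(xe^{u/Y})e^{-u^2/4}du.
$$
The part $|u|>\log X$ is negligible. In the rest $|xe^{u/Y}-x|\le h=8X^{-1}\log X$. Both $d(\ba;n)$ and $H'(\ba;x)$ are $O(X^\e)$ here. Hence $\Delta(x)-\Delta_Y(x)$ is $O(X^\e)$ if $x$ is within $h$ of an integer, and $O(X^{-1+\e})$ otherwise. This proves the second assertion.
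\end{proof}

\begin{lem}\label{farey}
If $m\ne n$ are positive integers, then $|\log(m/n)|\gg(mn)^{-1/2}$. An interval of length $h$ contains $O(1+hL)$ distinct numbers $\log(m/n)$ with $mn\le L$.
\end{lem}

\begin{proof}
The first claim follows from $|m-n|\ge1$. For the second, apply it to the quotient of two such fractions.
\end{proof}

We denote by $Z_N(t)$ any sum $\sum_n\omega(n/N)n^{-1/2\pm iat}$, where $a$ is one of the $a_j$ and $\omega$ is a fixed smooth function supported in $[1/2,2]$. By \cite[Theorem 4.11]{T} and a smooth dyadic partition of unity,
\begin{equation}\label{dyadic}
\zeta(\sigma_j\pm ia_jt)=\sum_{N=2^h\ll T}N^{-v_j}Z_N(t)+O(1)\qquad(T\le t\le2T).
\end{equation}
Mellin inversion gives
$$
Z_N(t)\ll\int_{-\infty}^\infty\frac{|\zeta(\frac12+iat+iu)|}{(1+|u|)^B}du+\frac{N^{1/2}}{(1+|t|)^B}.
$$
Thus, for $N\le T^{O(1)}$, pointwise bounds and moment bounds for $\zeta(\frac12+it)$ carry over to $Z_N$ on $[T,2T]$. The moment bounds also carry over to sums over $1$-spaced points. From the fourth moment, the twelfth moment \cite{HB1} and the mean value theorem for Dirichlet polynomials we get
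\begin{equation}\label{mv}
\|Z_N\|_q^q\ll T^{(q-4)/8+\e}\quad(4\le q\le12),\qquad
\|Z_N\|_{2n}^{2n}\ll T^\e(1+N^n/T),
\end{equation}
where $n$ is any fixed positive integer.

\begin{lem}\label{large}
Let $N=T^\nu\ll T$ and $y\ge0$. Suppose that $1+|Z_N(t)|\ge T^y$ at $T^\rho$ points of $[T,2T]$ which are $1$-spaced. Then the following inequalities hold up to $o(1)$, for each fixed $n\ge1$ and an absolute $\delta_0>0$:
\begin{gather}
y\le\min(\nu/2,1/6),\qquad\rho+4y\le1,\qquad\rho+2ny\le\max(1,n\nu),\label{La}\\
\rho\le\max(3\nu-6y,\ 1+3\nu-18y),\label{Lb}\\
\rho\le\max(2\nu-4y,\ \tfrac12+2\nu-8y,\ 1+\tfrac45\nu-8y),\label{Lc}\\
\rho+8y\le\tfrac32-\delta_0,\qquad\rho+12y\le2-\delta_0,\qquad31\rho+288y\le51-\delta_0.\label{Ld}
\end{gather}
\end{lem}

\begin{proof}
The inequalities \eqref{La} are the trivial bound, Weyl's bound and the discrete form of \eqref{mv}. Suppose that $|\sum_{L<n\le2L}c_nn^{it}|\ge V$, where $|c_n|\le1$, at $R$ points of $[0,T]$ which are $1$-spaced. Then
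\begin{align*}
R&\ll(LT)^\e(L^2V^{-2}+TL^4V^{-6}),\\
R&\ll(LT)^\e(L^2V^{-2}+T^{1/2}L^3V^{-4}+TL^{12/5}V^{-4}).
\end{align*}
The first bound is Huxley's \cite{Hu}. The second is \cite[Theorem 1.1]{GM} for $L\le T^{5/6}$, and the case $q=1$ of \cite[Theorem 1.1]{CGL} for $L\ge T^{2/3}$. Applying them to $Z_N^3$ and $Z_N^2$ respectively, we obtain \eqref{Lb} and \eqref{Lc}.

By \cite[Theorem 1.2]{FP}, for each $4<q\le12$ there is $\delta_q>0$ with
$$
\int_0^T|\zeta(\tfrac12+it)|^qdt\ll T^{1+(q-4)/8-\delta_q}.
$$
This gives the first two parts of \eqref{Ld}. By \cite[Theorem 1.3]{FP}, if $T^{7/60}\le V\le T^{5/38}$, a $1$-spaced subset of $[T,2T]$ on which $|\zeta(\frac12+it)|\ge V$ has $O(T^{24/17+\e}V^{-128/17})$ elements. We use $T^{1+\e}V^{-4}$ for smaller $V$ and $T^{2+\e}V^{-12}$ for larger $V$. The moment of order $288/31$ is then $O(T^{968/589+\e})$, the worst case being $V=T^{5/38}$. Since $51/31=969/589$, the last part follows.
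\end{proof}

\section{Mean square of $\Delta(\ba;x)$}

In this section we assume that $\ell\le1$ and that \eqref{H} holds, with $p\le3$ as we may. Let $X$ be large and $M=X^\kappa$, where $\kappa>0$ is a sufficiently small constant. The letters $c$ and $C$ denote positive constants which are independent of $\kappa$ and may change from line to line. We call an error \emph{admissible} if it is
$$
O(M^{-c}X^\e+M^CX^{-c}).
$$
Let $W\ge0$ be smooth and supported in $[\log(X/2),\log4X]$, with $W^{(j)}\ll_jM^j$ for $j\ge0$. We shall evaluate
$$
I=\int e^{-2gu}\Delta^2(e^u)W(u)du.
$$

\begin{lem}\label{series}
The series $\mathfrak S$ converges, and it still converges if every $\sigma_j$ is replaced by $\sigma_j-c$ with a small $c>0$.
\end{lem}

\begin{proof}
The conditions of summation are multiplicative. A prime $q$ which divides one of the $2k$ variables must divide at least two of them. By the coprimality condition, at most one of these has $\sigma_j=1/2$. Hence the Euler factor at $q$ is $1+O(q^{-1-c})$.
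\end{proof}

So the terms of $\mathfrak S$ in which some variable exceeds $M$ contribute $O(M^{-c})$, even if they are weighted by the logarithm of a variable.

\subsection{Reduction to short Dirichlet polynomials}

Let $\psi_M$ be obtained from $\psi$ by replacing each factor with $\sigma_j>1/2$ by the terms $m\le M$ of its Dirichlet series. If $\ell=1$ we write $a=a_{r+1}$. Then
$$
\psi_M(t)=\zeta(\tfrac12+iat)^\ell\sum_\lambda b(\lambda)\lambda^{it},\qquad b(\lambda)\ge0,\qquad\sum_\lambda b(\lambda)\le M^k,
$$
where $\lambda$ runs over the numbers $\prod_{j\le r}m_j^{a_j}\prod_{j>r+\ell}m_j^{-a_j}$ with $m_j\le M$.

\begin{lem}\label{approx}
If $T\ge M^{6k}$, then $\|\psi-\psi_M\|_2\ll M^{-c}T^\e$.
\end{lem}

\begin{proof}
By \cite[Theorem 4.11]{T} and the mean value theorem, a factor with $\sigma_j>1/2$ differs from its truncation by $O(M^{-v_j})$ in the norm $\|\cdot\|_2$. All factors and all truncations have norm $O(T^\e)$. Replacing the factors one at a time, we get $\|\psi-\psi_M\|_{2/k}\ll M^{-c}T^\e$ by H\"older's inequality.

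Each truncation is $O(T^\e)$ in the norm $\|\cdot\|_{12k}$, and so is $\zeta(\frac12+iat)$ in the norm $\|\cdot\|_4$. Thus $\|\psi_M\|_3\ll T^\e$, and \eqref{H} gives $\|\psi-\psi_M\|_p\ll T^\e$. Since $2/k<2<p$, the lemma follows by interpolation.
\end{proof}

We apply $\zeta(s)=\chi(s)\zeta(1-s)$ to the first $r$ factors of $\varphi$ only. By Stirling's formula and \eqref{g}, for $t\ge1$,
$$
\frac{\varphi(g+it)}{g+it}=G(t)\psi(t)(1+O(1/t)),\qquad G(t)=C_0t^{-1/2}\exp\Big(-iA_rt\log\frac t{e\beta}\Big),
$$
where
\begin{equation}\label{C0}
\beta=2\pi\prod_{j\le r}a_j^{-a_j/A_r},\qquad|C_0|^2=\frac1{2\pi}\prod_{j\le r}a_j^{1-2a_jg}.
\end{equation}

Let $Y_0=X^{g/(2k)}$, $Y_1=X^2$ and $K_0(s)=e^{s^2/Y_1^2}-e^{s^2/Y_0^2}$. In \eqref{DY} we move the part $|\Im s|\ge1$ of the contour to $\Re s=g$. No pole is crossed. On the bounded part of the new contour $K_0\ll Y_0^{-2}$. Also $\Delta_{Y_0}\ll X^{g/2}$ by Lemma \ref{smooth}. Hence on the support of $W$,
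$$
e^{-gu}\Delta_{Y_1}(e^u)=\frac1\pi\Re\int_1^\infty\frac{\varphi(g+it)}{g+it}K_0(g+it)e^{itu}dt+O(X^{-c}).
$$
Let $K(t)$ be $e^{-t^2/Y_1^2}-e^{-t^2/Y_0^2}$ times a smooth cut-off which is supported in $[Y_0^{1/2},X^3]$ and equals $1$ on $[2Y_0^{1/2},X^3/2]$, chosen so that $t^jK^{(j)}(t)\ll_j1$. Then
$$
K_0(g+it)-K(t)\ll X^{-c}(1+t/X^3)^{-1}\qquad(t\ge1).
$$
Since $g/(2k)<1/(4A_{r+\ell})$, we also have
\begin{equation}\label{K1}
K(t)=1+O(X^{-c})\qquad(X^{1/(2A_{r+\ell})}\le t\le X).
\end{equation}

Put
$$
f(u)=\frac1{2\pi}\int G(t)K(t)\psi_M(t)e^{itu}dt.
$$
By \eqref{H}, $\int_T^{2T}|G\psi|^2dt\ll T^\e$. Plancherel's theorem and Lemmas \ref{smooth} and \ref{approx} now show that $\int|f|^2du\ll X^\e$, and that $\int|e^{-gu}\Delta(e^u)-2\Re f(u)|^2W(u)du$ is admissible. The transform $\widetilde W(\tau)=\int W(u)e^{i\tau u}du$ is $O((1+|\tau|/M)^{-B})$, so $\int f^2Wdu$ is negligible. Hence $I=2\int|f|^2Wdu$ up to an admissible error.

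We expand $|f|^2$ as an integral over two frequencies $t+\tau$ and $t$. Only $|\tau|\le M^2$ matters, and there
$$
G(t+\tau)K(t+\tau)\overline{G(t)}=\frac{|C_0|^2}t\Big(\frac t\beta\Big)^{-iA_r\tau}\big(K(t)+O(M^4/t)\big).
$$
Therefore, up to an admissible error, $I=\pi^{-1}|C_0|^2J$, where
\begin{equation}\label{J}
J=\frac1{2\pi}\int_{|\tau|\le M^2}\widetilde W(\tau)\int K^2(t)\Big(\frac t\beta\Big)^{-iA_r\tau}\psi_M(t+\tau)\overline{\psi_M(t)}\,\frac{dt}t\,d\tau.
\end{equation}

\subsection{Evaluation of $J$ when $\ell=0$}

We insert $\sum_{\lambda,\mu}b(\lambda)b(\mu)\lambda^{i\tau}(\lambda/\mu)^{it}$ in \eqref{J}. If $\lambda\ne\mu$, then $|\log(\lambda/\mu)|\gg M^{-A}$ by Lemma \ref{farey}, and repeated integration by parts shows that the $t$-integral is negligible. By Fourier inversion the other terms give, up to a negligible error,
$$
\sum_\lambda b^2(\lambda)\int K^2(t)W\Big(A_r\log\frac t\beta-\log\lambda\Big)\frac{dt}t.
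$$
Here $t=X^{1/A_r}M^{O(1)}$, so \eqref{K1} applies. By Lemma \ref{series} we obtain, up to an admissible error,
\begin{equation}\label{J0}
J=\frac{\mathfrak S}{A_r}\int W(u)du.
\end{equation}

\subsection{Evaluation of $J$ when $\ell=1$}

Now \eqref{J} contains a twisted second moment of $\zeta(s)$, of the kind studied in \cite{BCH}, except that the twists $(\lambda/\mu)^{1/a}$ need not be rational. Let
$$
V(x)=\frac1{2\pi i}\int_{(1)}x^{-z}e^{z^2}\frac{dz}z,
$$
so that $x^jV^{(j)}(x)\ll(1+x)^{-B}$.

\begin{lem}\label{afe}
If $y$ is large and $|\theta|\le y^{1/100}$, then $\zeta(\frac12+iy+i\theta)\zeta(\frac12-iy)$ equals
$$
\sum_{m,n\ge1}\frac{(n/m)^{iy}}{\sqrt{mn}}\Big(m^{-i\theta}+\Big(\frac{2\pi n}y\Big)^{i\theta}\Big)V\Big(\frac{2\pi mn}y\Big)+O(y^{-1/3}).
$$
\end{lem}

\begin{proof}
Integrate $\zeta(\frac12+iy+i\theta+z)\zeta(\frac12-iy+z)(y/2\pi)^ze^{z^2}/z$ along the lines $\Re z=\pm3/5$. The pole at $z=0$ gives the product, and the other residues are exponentially small. The right-hand line gives the terms with $m^{-i\theta}$. On the left-hand line replace $z$ by $-z$ and use the functional equation, together with
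$$
\chi(\tfrac12+iy+i\theta-z)\chi(\tfrac12-iy-z)=(y/2\pi)^{2z-i\theta}(1+O(y^{-49/50}))
$$
for $|\Im z|\le\log y$. This gives the other terms, with an error $O(y^{3/5-49/50})$.
\end{proof}

We use this in \eqref{J} with $y=at$ and $\theta=a\tau$. The error term is admissible. Write $m=dm_0$ and $n=dn_0$ with $(m_0,n_0)=1$, and put $\xi=(n_0/m_0)^a\lambda/\mu$.

First consider the terms with $\xi\ne1$. Split the $t$-integral smoothly into ranges $t\asymp T$, where $T\gg Y_0^{1/2}$. The terms with $mn>TM$ are negligible. By integration by parts, so are those with $|\log\xi|>M^3/T$. For given $\lambda$ and $\mu$, Lemma \ref{farey} shows that only $O(M^4)$ fractions $n_0/m_0$ remain, and that each of them satisfies
$$
M^3/T\ge|\log\xi|\gg(m_0n_0)^{-a/2}M^{-A}.
$$
The sum of $(mn)^{-1/2}$ over the remaining terms is therefore $O(M^CT^{-1/a}\log X)$. Hence the terms with $\xi\ne1$ make an admissible contribution.

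If $\xi=1$, then $m_0n_0\le M^{2A}$. By Fourier inversion these terms give
\begin{equation}\label{diag}
\sum_{\xi=1}\frac{b(\lambda)b(\mu)}{\sqrt{m_0n_0}}\sum_{h=0}^1\sum_{d\ge1}\frac1d\int K^2(t)V\Big(\frac{2\pi d^2m_0n_0}{at}\Big)W(u_h)\frac{dt}t,
\end{equation}
where
$$
u_0=A_r\log\frac t\beta-\log\lambda+a\log(dm_0),\qquad
u_1=A_r\log\frac t\beta-\log\lambda+a\log\frac{at}{2\pi dn_0}.
$$
The factor $V$ restricts us to $d^2\le tM$. The support of $W$ then forces $X^{1/A_{r+1}}M^{-C}\le t\le X^{1/A_r}M^C$. By \eqref{K1} we may therefore replace $K$ by $1$.

We take $u=u_h$ as the new variable. Then $dt/t=du/A_{r+h}$, and the argument of $V$ becomes
$$
x_hd^{\alpha_h}e^{-u/A_{r+h}},\qquad\alpha_h=\frac{A_r+A_{r+1}}{A_{r+h}}.
$$
Here $x_h$ depends only on $\lambda,m_0,n_0$, and $\log x_h\ll1+|\log\lambda|+\log(m_0n_0)$. For fixed $\alpha>0$ and $0<x\le1$, with Euler's constant $\gamma$,
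$$
\sum_{d\ge1}\frac{V(xd^\alpha)}d=\frac1{2\pi i}\int_{(1)}\zeta(1+\alpha z)x^{-z}e^{z^2}\frac{dz}z=\gamma-\frac{\log x}\alpha+O(x^{1/2}).
$$
Thus the sum over $h$ and $d$ in \eqref{diag} is the integral of $W$ against a linear function of $u$, up to $O(M^CX^{-c})$. The slope of this function is
$$
\frac1{\alpha_0A_r^2}+\frac1{\alpha_1A_{r+1}^2}=\frac1{A_rA_{r+1}}.
$$
Its constant term is independent of $X$ and is $O(1+|\log\lambda|+\log(m_0n_0))$. We complete the outer sum by Lemma \ref{series} and obtain, up to an admissible error,
\begin{equation}\label{J1}
J=\int\Big(\frac{\mathfrak S\,u}{A_rA_{r+1}}+\mathfrak S'\Big)W(u)du,
\end{equation}
where $\mathfrak S'$ depends only on $\ba$.

\subsection{Proof of Theorem 1}

Fix $\kappa$ so small that admissible errors are $O(X^{-\delta})$, with $0<\delta<\kappa$. Take for $W$ a majorant and a minorant of $(e^u/X)^{1+2g}\mathbf 1_{[\log X,\log2X]}(u)$, differing from it only on a set of measure $O(1/M)$. Then \eqref{J0} and \eqref{J1} give
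$$
\int_X^{2X}\Delta^2(x)dx=\int_X^{2X}x^{2g}\mathcal P_1(\log x)dx+O(X^{1+2g-\delta}),
$$
where $\mathcal P_1$ is a fixed polynomial of degree $\ell$. By \eqref{C0} its leading coefficient is $(1+2g)c(\ba)$. Summing over $X=T/2,T/4,\ldots$ proves the theorem. \qed

\medskip

\noindent{\bf Remark.} Suppose that $r=k$ and $\sigma^*<1-g$, as in \cite{CTZ}. Then $|\psi(t)|=|\Psi(1-g+it)|$. Up to $O(1)$, the series $\Psi(1-g+it)$ is a sum of $O(\log T)$ smooth dyadic pieces. The piece of length $N$ is trivially $O(N^{g+\e})$, and by a shift of contour its norm $\|\cdot\|_2$ is $O(N^{-c}T^\e)$. Interpolation gives \eqref{H}.

\section{Proof of Theorem 2}

Put $m=2k-2$.

\medskip

(i) $\Rightarrow$ (ii). By (i) we have $\|Z_N\|_m\ll T^\e$, and trivially $Z_N\ll N^{1/2}$. Interpolating and using \eqref{dyadic}, we get
\begin{equation}\label{qj}
\|\zeta(\sigma_j+ia_jt)\|_{q_j}\ll T^\e,\qquad
q_j=\begin{cases}m/(1-2v_j)&\mbox{if $j\le r$,}\\ m&\mbox{if $j>r$.}\end{cases}
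\end{equation}
By \eqref{g}, $\sum_j1/q_j=(k-1)/m=1/2$.

The exponent $q_1$ can be increased. Indeed, fix an integer $n\ge q_1$. If $N\le T^{1/n}$, then $\|Z_N\|_{2n}\ll T^\e$ by \eqref{mv}. If $T^{1/n}<N\ll T$, then van der Corput's estimates \cite[Chapter 5]{T} give $Z_N\ll N^{1/2-c}$ with a small $c=c(n)>0$. As $0<v_1<1/2$, the same interpolation now yields \eqref{qj} with a larger $q_1$. So H\"older's inequality gives \eqref{H} for some $p>2$, and Theorem 1 applies.

\medskip

(ii) $\Rightarrow$ (iii). For $\ba=(1,b,\ldots,b)$ we have $g=\frac{k-1}{2+2(k-1)b}<\frac1{2b}$. Hence $\ell=0$ and (ii) applies.

\medskip

(iii) $\Rightarrow$ (i). Let $b\ge2$ be as in (iii). For $\Re s>g$ the integral $\int_1^\infty\Delta(x)x^{-s-1}dx$ converges, and it differs from $\varphi(s)/s$ by a rational function vanishing at infinity. By Plancherel's theorem, $\int_T^{2T}|\varphi(\sigma+it)|^2dt\ll T^2$ uniformly for $1/(2b)\le\sigma\le1$. Put $z=bs$ and apply the functional equation to the factor $\zeta(s)$. We obtain
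\begin{equation}\label{mixed}
\int_{T/2}^{3T}F(\sigma+it)dt\ll T^{1+2/b},\qquad F(z)=|\zeta(1-z/b)|^2|\zeta(z)|^m,
\end{equation}
uniformly for $1/2\le\sigma\le3/4$.

It remains to remove the first factor of $F$. Fix $0<\theta\le1/8$ and let $T\le t\le2T$. The disc $\mathcal D$ with centre $z_0=\frac12+\theta+it$ and radius $\theta$ lies in the disc $\mathcal D'$ with centre $-1+it$ and radius $2$. On $\mathcal D'$ the convexity bound gives $|\zeta(1-z/b)|\le C_bT^{1/b}$ with some $C_b\ge1$. Hence
$$
h(z)=\log(C_bT^{1/b})-\log|\zeta(1-z/b)|
$$
is non-negative and superharmonic there. At the centre of $\mathcal D'$ we have $\Re(1-z/b)=1+1/b$, so $h\le b^{-1}\log T+O(1)$. It follows that the mean of $h$ over $\mathcal D$ is at most $4(b\theta^2)^{-1}\log T+O(1)$. The same bound then holds for the mean of $-\log|\zeta(1-z/b)|$.

Since $\log|\zeta(z)|$ is subharmonic, Jensen's inequality gives
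$$
|\zeta(z_0)|^m\ll T^{8/(b\theta^2)}\iint_{\mathcal D}F.
$$
We integrate over $t$ and use \eqref{mixed} to get
$$
\int_T^{2T}|\zeta(\tfrac12+\theta+it)|^mdt\ll T^{1+10/(b\theta^2)}.
$$
As $b$ can be arbitrarily large, this integral is $O(T^{1+\e})$. By the functional equation, the corresponding integral on the line $\frac12-\theta$ is $O(T^{1+m\theta+\e})$. By the convexity of mean values \cite[\S7.8]{T}, the latter bound holds on the critical line. Since $\theta$ is arbitrarily small, (i) follows. \qed

\section{Proof of Theorem 3}

The method is the one used for the eighth moment on the line $5/8$ in \cite{HB2} and \cite[Chapter 8]{I1}. Here, however, the four factors are estimated together on each level set.

The hypothesis forces at least three of the $v_j$ to be positive, so $\ell\le1$. It is therefore enough to prove \eqref{H}. Choose $0\le v_j'\le\min(v_j,1/5)$ with $\sum v_j'=1/2$. By \eqref{dyadic} it suffices to find $p>2$ such that
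\begin{equation}\label{four}
\int_T^{2T}\prod_{j=1}^4\big(N_j^{-v_j'}(1+|Z_{N_j}(t)|)\big)^pdt\ll T^{1+\e}
\end{equation}
for all $N_j=T^{\nu_j}\ll T$.

Divide $[T,2T]$ into $O(\log^4T)$ sets, on each of which $T^{y_j}\le1+|Z_{N_j}|<2T^{y_j}$ with $y_j\ge0$ for all $j$. Let $T^\rho$ be the size of a maximal $1$-spaced subset of one of these sets, and put $y_0=\max y_j$. We suppress terms $o(1)$ in the exponents. We claim that, with an absolute $c>0$, each pair $(y,\nu)=(y_j,\nu_j)$ satisfies
\begin{equation}\label{claim}
S:=3y_0+5y-\nu\le(1-c)(1-\rho).
\end{equation}
By \eqref{Lb} and \eqref{Lc}, one of the following four cases occurs. We use \eqref{Ld} with $y_0$ in place of $y$.

\medskip

(Case 1) If $\rho\le2\nu-4y$, then $S\le6y_0-\rho/2\le1-\rho-\delta_0/2$.

\medskip

(Case 2) If $\rho\le\frac12+2\nu-8y$, then $S\le4y_0+\frac14-\rho/2\le1-\rho-\delta_0/2$.

\medskip

(Case 3) If $\rho\le1+\frac45\nu-8y$ and $\rho\le3\nu-6y$, then
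$$
5y-\nu=\tfrac{15}{32}(8y-\tfrac45\nu)+\tfrac5{24}(6y-3\nu)\le\frac{45-65\rho}{96}.
$$
Since $3y_0\le(51-\delta_0-31\rho)/96$, we get $S\le1-\rho-\delta_0/96$.

\medskip

(Case 4) Let $\rho\le1+3\nu-18y$. Suppose first that $\rho\le1/2$. Then
$$
5y-\nu=\tfrac14(18y-3\nu)+\tfrac14(2y-\nu)\le\tfrac14(1-\rho)
$$
and $3y_0\le\frac38(\frac32-\delta_0-\rho)\le\frac34(1-\rho)-\frac38\delta_0$, which suffices.

Suppose next that $\rho>1/2$. We have $3y_0\le\frac34(1-\rho)$ by \eqref{La}. If $\nu\le1/7$, then \eqref{La} with $n=7$ gives $5y-\nu\le3y\le\frac3{14}(1-\rho)$. If $\nu>1/7$, then
$$
5y-\nu=\tfrac5{18}(18y-3\nu)-\tfrac16\nu\le\tfrac5{18}(1-\rho)-\tfrac1{42}\le\tfrac{29}{126}(1-\rho).
$$
Both $3/14$ and $29/126$ are less than $1/4$, so \eqref{claim} holds in every case.

\medskip

From \eqref{claim} we deduce
$$
2\sum_j(y_j-v_j'\nu_j)=2\sum_j(1-5v_j')y_j+2\sum_jv_j'(5y_j-\nu_j)\le(1-c)(1-\rho),
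$$
because $2\sum(1-5v_j')=3$ and $2\sum v_j'=1$. Our set has measure $O(T^\rho)$. So \eqref{four} holds with $p=2/(1-c)$.

Finally, $g\ge\max(3/(2A_4),1/A_3)$. Either of the two displayed conditions in the theorem therefore gives $a_1g\ge3/10$. Then $v_j\le1/5$ for $j\le r$, while $\sum_{j\le r}v_j=1/2$. \qed

\section{Proof of Theorems 4 and 5}

In this section $r=k\in\{2,3\}$, so that $2g=(k-1)/A$. For $0<\eta<1/A$ put
$$
\vartheta=A\eta,\qquad w_j=1-a_j(2g-\eta),\qquad N_0=X^{1-(k-2)\vartheta}.
$$
Then $w_1\ge\cdots\ge w_k$ and $\sum w_j=1+\vartheta$. For a vector $\bQ=(Q_1,\ldots,Q_k)$ of powers of $2$ we write
$$
P=\prod_jQ_j,\qquad N=\prod_jQ_j^{a_j},\qquad
E(\bQ,T)=T^{-\vartheta}\prod_jQ_j^{w_j}=T^{-\vartheta}PN^{\eta-2g}.
$$
The parameters $Q_j$ and $T$ always lie between $1$ and a fixed power of $X$. Let $\mathcal M(\bQ,T)=\|\prod_jZ_{Q_j}\|_2^2$. Let $\mathcal N(\bQ,T)$ be the number of $k$-tuples of reduced fractions $m_j/n_j$ with
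$$
Q_j^2\le m_jn_j<4Q_j^2,\qquad0<\Big|\sum_ja_j\log(m_j/n_j)\Big|\le1/T.
$$

\subsection{Reduction to estimates for $\mathcal M$ and $\mathcal N$}

\begin{lem}\label{reduce}
The formula \eqref{eta} holds provided that, for all large $X$,
\begin{align}
N_0^{2g-1/a_k}&\le X^{-\eta},\label{c1}\\
\mathcal M(\bQ,T)&\ll X^\e E(\bQ,T)\qquad\mbox{if $N\gg N_0$ and $T\asymp(NX)^{1/A}$,}\label{c2}\\
\mathcal N(\bQ,T)/P&\ll X^\e(P/T+E(\bQ,T))\qquad\mbox{for all $\bQ$ and $T$.}\label{c3}
\end{align}
\end{lem}

\begin{proof}
We first derive a formula of Vorono\"i type. Take $Y=X^2$ and $\sigma_0=-6$ in \eqref{DY}. Apply the functional equation to every factor and expand $\prod_j\zeta(1-a_js)$. This leads to the integrals
$$
\frac1{2\pi i}\int_{(-6)}\prod_j\chi(a_js)\,y^se^{s^2/Y^2}\frac{ds}s,\qquad y=nx.
$$
For $t=\Im s\ge1$, Stirling's formula puts the integrand in the form
$$
y^{-6}t^{6A+k/2-1}h(t)\exp\Big(it\log y-iAt\log\frac t{e\beta}\Big),
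$$
where $t^jh^{(j)}(t)\ll(1+t/Y)^{-B}$ and $h(t)=h_0+O(1/t+t^2/Y^2)$ with a constant $h_0$. The range $|t|\ll y^{1/(2A)}$ contributes $O(y^{-2})$ trivially. By integration by parts, so do the other smooth dyadic ranges away from $|t|=\beta y^{1/A}$. Near that point we use stationary phase. The result is that, for $x\asymp X$,
$$
\Delta_Y(x)=2x^g\Re S(x)+O(X^{-2}),\qquad S(x)=\sum_nb_n\Phi(nx)e^{iA\beta(nx)^{1/A}},
$$
where
$$
b_n=\sum_{m_1^{a_1}\cdots m_k^{a_k}=n}\ \prod_jm_j^{a_jg-1},\qquad y^j\Phi^{(j)}(y)\ll(1+y^{1/A}/Y)^{-B}.
$$
Moreover $\Phi(y)=\Phi_0+O(X^{-1/A})$ for $X\ll y\ll X^2$, with a constant $\Phi_0$. The terms with $n>X^{3A}$ are negligible.

Let $W(x)\ge0$ be a smooth majorant or minorant of $\mathbf 1_{[X,2X]}$. We take it to have total variation $2$, to satisfy $x^jW^{(j)}\ll X^{j\eta}$, and to differ from that function only within $X^{1-\eta}$ of the endpoints. Since $\eta<1/A$, integration by parts shows that $\int x^{2g}S^2Wdx$ is negligible. In $\int x^{2g}|S|^2Wdx$ the same is true of the pairs $n,n'$ with $|\log(n/n')|>1$.

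Write $S=\sum_{\bQ}S_{\bQ}$ by a smooth partition of unity which localizes $m_j$ to $[Q_j/2,2Q_j]$. Let $S_0$ be the sum of the blocks with $N\le N_0$. Only blocks with comparable values of $N$ interact. Hence, up to a negligible error,
\begin{equation}\label{split}
\int x^{2g}|S|^2Wdx=\int x^{2g}|S_0|^2Wdx+O\Big(X^{1+2g+\e}\max_{N\gg N_0}\int_{X/2}^{4X}|S_{\bQ}|^2\frac{dx}x\Big).
\end{equation}

Consider one block and put $T=(NX)^{1/A}$. Cut off $\Phi(y)e^{iA\beta y^{1/A}}$ smoothly to the relevant range $y\asymp T^A$, and write the result as $\int\Omega(t)y^{it}dt$. We have $\Omega(t)\ll T^{-1/2}$ by the second derivative test, and $\Omega(t)\ll(T+|t|)^{-B}$ unless $t\asymp T$. For $X/2\le x\le4X$,
$$
S_{\bQ}(x)=N^gP^{-1/2}\int\Omega(t)x^{it}\prod_jZ_{Q_j}(t)dt.
$$
By Plancherel's theorem and \eqref{c2}, the maximum in \eqref{split} is $O(X^\e N^\eta T^{-\vartheta})=O(X^{-\eta+\e})$.

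Next, $b_n\ll n^{g-1/a_k+\e}$ and $\sum_{n\le x}b_n\ll x^{g+\e}$. Thus $\sum_{n\gg N_0}b_n^2\ll X^{-\eta+\e}$ by \eqref{c1}. The diagonal terms of $|S_0|^2$ therefore contribute
$$
|\Phi_0|^2\sum_{n=1}^\infty b_n^2\int_X^{2X}x^{2g}dx+O(X^{1+2g-\eta+\e}).
$$
By the first derivative test the other terms contribute $O(X^{1+2g}\Sigma)$, where
$$
\Sigma=\sum_{\substack{n,n'\ll N_0\\0<|\log(n/n')|\le1}}b_nb_{n'}\min\Big(1,\frac1{(X\sqrt{nn'})^{1/A}|\log(n/n')|}\Big).
$$
We open $b_n$ and $b_{n'}$, and remove the greatest common divisor $d_j$ from the $j$-th pair of variables. This does not decrease the minimum, and $\sum_dd^{2a_jg-2}$ converges. By a dyadic subdivision and \eqref{c3}, again with $T=(NX)^{1/A}$,
\begin{align*}
\Sigma&\ll X^\e\max_{N\ll N_0}\ \max_{1\le T'\le T}\frac{T'}T\,\frac{N^{2g}}{P^2}\,\mathcal N(\bQ,T')\\
&\ll X^\e\max_{N\ll N_0}\Big(\Big(\frac{N^{k-2}}X\Big)^{1/A}+N^\eta T^{-\vartheta}\Big)\ll X^{-\eta+\e}.
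\end{align*}
Lemma \ref{smooth} and a dyadic summation now give \eqref{eta}. By Theorem 2 the constant is the $c(\ba)$ of Theorem 1.
\end{proof}

\begin{lem}\label{three}
Let $k=3$, $T\ge X^\e$ and $Q=\min Q_j$. For each fixed integer $n\ge2$,
$$
\mathcal M(\bQ,T)\ll X^\e(T^{1/(2n)}+QT^{-1/(2n)}).
$$
Moreover $\mathcal M(\bQ,T)\ll X^\e Q^{3/5}$.
\end{lem}

\begin{proof}
Use H\"older's inequality, with the norm $\|\cdot\|_{2n}$ for the shortest sum and $\|\cdot\|_{4n/(n-1)}$ for the other two. Then \eqref{mv} gives the first bound.

Write $Q=T^\nu$. If $\nu\le\e$, bound the shortest sum trivially and use the fourth moment. If $\e<\nu\le5/12$, use the first bound with an integer $n$ in $[5/(6\nu),5/(4\nu)]$. If $\nu>5/12$, the sixth moment in \eqref{mv} gives $\mathcal M\ll T^{1/4+\e}$, which is enough.
\end{proof}

From now on we write $Q_j=T^{\nu_j}$. Let $k=3$. The conditions in \eqref{c2} imply that $N^{2g-\eta}\gg T^{1-\vartheta}$, that is,
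\begin{equation}\label{high}
\sum_j(1-w_j)\nu_j\ge1-\vartheta-o(1).
\end{equation}
Also, for $k=3$, \eqref{c1} is equivalent to $w_3\ge\vartheta$.

\subsection{Proof of Theorem 4}

Let $\eta$ be given by \eqref{new}. If $k=2$, then $\eta=1/(A(A-1))\le a_1/(a_2A)$, which gives \eqref{c1}. In \eqref{c2} we then have $E\asymp X^{-\eta}PN^{-2g}\ge X^{-\eta}N^{1/a_2-2g}\gg1$, so the fourth moment suffices.

If $k=3$, then
$$
\vartheta=\frac{2a_1}{(A-1)(a_2+a_3)}\le\frac2{15}.
$$
This is clear for $A\ge9$. The other triples are $(1,2,2)$, $(1,3,3)$, $(2,2,3)$ and $(2,3,3)$, and they are checked directly. Since $\eta\le1/(A(A-1))$ and $A-2a_3\ge1$, we have $(A-a_3)\eta\le1-2a_3/A$. This says that $w_3\ge\vartheta$, so \eqref{c1} holds.

Put $\nu=\min\nu_j$. Now \eqref{high} gives $\sum\nu_j\ge1-o(1)$, and hence
$$
\sum_jw_j\nu_j-\tfrac35\nu\ge\vartheta\sum_j(\nu_j-\nu)+(\tfrac25+\vartheta)\nu\ge\vartheta\sum_j\nu_j\ge\vartheta-o(1).
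$$
So \eqref{c2} follows from Lemma \ref{three}.

It remains to prove \eqref{c3} for both values of $k$. We may assume that $T\ge2$. We may also assume that $T\ll N$, since otherwise $\mathcal N=0$ by Lemma \ref{farey}. By \eqref{new},
\begin{equation}\label{wj}
w_j-\vartheta a_j=1-\frac{2a_j}{a_{k-1}+a_k}.
\end{equation}
If $z\in[0,1)$ is the value of this expression at $j=k-1$, then it equals $-z$ at $j=k$ and is at least $z$ for $j<k$. With $Q^*=\max Q_j$ we obtain
\begin{equation}\label{E}
E(\bQ,T)\gg(P/Q_k^2)^z\ge\min(1,P/Q^{*2}).
\end{equation}

\medskip

(Case 1) Let $Q^{*2}\ge P$, as is always so when $k=2$. We use the spacing of fractions, as in \cite{FI}. Fix all the fractions except one with $Q_j=Q^*$, and apply Lemma \ref{farey} to that one. This gives
$$
\mathcal N\ll X^\e(P/Q^*)^2(1+Q^{*2}/T),
$$
and \eqref{c3} follows from \eqref{E}.

\medskip

In the other cases $k=3$ and $Q^{*2}<P$. Let $\nu''\ge\nu'\ge\nu$ be the $\nu_j$ in decreasing order.

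\medskip

(Case 2) Let $\nu'\le1/4$, so that $\nu''\le1/2$. Put $D_j(t)=\sum(m/n)^{ia_jt}$, summed over the reduced fractions with $Q_j^2\le mn<4Q_j^2$. By the Fej\'er kernel,
\begin{equation}\label{fejer}
\mathcal N\ll\frac1T\int_{-T}^T|D_1D_2D_3|dt.
\end{equation}
For $h=1,2$ the mean of $|D_j|^{2h}$ over $[-T,T]$ is at most $O(X^\e)$ times the number of pairs $m,n$ with $mn\ll Q_j^{4h}$ and $|\log(m/n)|\le1/T$. This number is $O(Q_j^{2h}+Q_j^{4h}/T)$. H\"older's inequality with exponents $2,4,4$, the first for the largest $Q_j$, gives $\mathcal N\ll X^\e P$. By \eqref{E} this is enough.

\medskip

(Case 3) Let $\nu'>1/4$. Before applying the Fej\'er kernel as in \eqref{fejer}, we drop the coprimality conditions and localize $m_j\asymp R_j$, $n_j\asymp R_j'$ smoothly. Here $R_jR_j'\asymp Q_j^2$. We obtain
$$
\frac{\mathcal N}P\ll X^\e\max_{R_j,R_j'}\frac1T\int_{-T}^T\prod_j|Z_{R_j}(t)Z_{R_j'}(t)|dt\ll X^\e\Big(\frac PT+T^{3\nu/5}\Big).
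$$
In the last step the range $|t|\le X^\e$ is estimated trivially. For the rest we use Cauchy's inequality, Lemma \ref{three} and the bound $\min R_j\cdot\min R_j'\ll T^{2\nu}$.

Since $a_1<a_3<a_1+a_2$, we have $a_2\ge2$. So \eqref{wj} gives $w_2+w_3=\vartheta(a_2+a_3)\ge4\vartheta$. Also $\frac25+\vartheta\ge4\vartheta$. By the rearrangement inequality,
$$
\sum_jw_j\nu_j-\tfrac35\nu\ge(w_2+w_3)(\nu'-\nu)+(\tfrac25+\vartheta)\nu\ge4\vartheta\nu'\ge\vartheta.
$$
Thus $T^{3\nu/5}\le E(\bQ,T)$. This proves \eqref{c3}, and the theorem follows from Lemma \ref{reduce}. \qed

\subsection{Proof of Theorem 5}

\begin{lem}\label{six}
If $Q=T^\nu$ with $3/11\le\nu\ll1$, then $\|Z_Q\|_6^6\ll T^{(11\nu-3)/8+\e}$.
\end{lem}

\begin{proof}
For $\nu\le5/13$ and for $\nu\ge5/11$ this follows from \eqref{mv}. Let $5/13<\nu<5/11$. In the notation of Lemma \ref{large}, we must show that
$$
\rho+6y\le(11\nu+5)/8.
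$$
Since $\rho+4y\le1$, we may suppose that $2y\ge(11\nu-3)/8$. By \eqref{Lc} and $y\le1/6$,
$$
\rho+6y\le\max\Big(2\nu+\frac13,\ \frac{5\nu+7}8,\ 1+\frac{4\nu}5-\frac{11\nu-3}8\Big).
$$
These three terms are at most $(11\nu+5)/8$ when $\nu\le7/15$, $\nu\ge1/3$ and $\nu\ge5/13$, respectively.
\end{proof}

We apply Lemma \ref{reduce} with $\ba=(1,1,1)$ and $\eta=1/8$. Then $\vartheta=3/8$ and $w_j=11/24$, so \eqref{c1} holds. There are $O(P^2/T)$ pairs $m,n\asymp P$ with $0<|m-n|\ll P/T$. Together with the divisor bound this gives \eqref{c3}.

Put $\nu_0=\nu_1+\nu_2+\nu_3$. By \eqref{high}, $\nu_0\ge15/13-o(1)$. The condition \eqref{c2} reads
$$
\mathcal M(\bQ,T)\ll X^\e T^{(11\nu_0-9)/24}.
$$
If every $\nu_j\ge3/11$, this follows from H\"older's inequality and Lemma \ref{six}. Otherwise Lemma \ref{three} with $n=4$ gives $\mathcal M\ll X^\e T^{13/88}$, and
$$
\frac{13}{88}<\frac2{13}\le\frac{11\nu_0-9}{24}+o(1).
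$$
Hence \eqref{eta} holds with the exponent $5/3-1/8=37/24$. \qed

\medskip

\noindent{\bf Remark.} We do not claim that the exponents in Theorems 4 and 5 are optimal, and we have not computed the $\delta$ of Theorem 1. The case $\ell\ge2$, which occurs only for $k\ge4$ (for instance for $\ba=(1,1,2,2)$), is not treated here. In that case \eqref{J} would contain a twisted $2\ell$-th moment of $\zeta(\frac12+it)$.

\end{document}
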